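\documentclass[reqno,10pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\renewcommand*{\P}{\mathbb{P}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Sph}{\mathbb{S}^{d-1}}
\newcommand*{\Sinf}{\mathbb{S}_\infty}
\newcommand*{\M}{\mathcal{M}_1}
\newcommand*{\dBL}{d_{\mathrm{BL}}}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\clust}{clust}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumptionA}{Assumption (A)}
\numberwithin{equation}{section}

\title[A short proof for spherical metastates]{Random symmetry breaking in spherical ferromagnets: A short proof for metastates, cluster points, and overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

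\begin{document}

\begin{abstract}
We give a short proof of the results of Koskinen and K\"ulske on the mean-field spherical model with $d$-dimensional spins in i.i.d.\ random fields. These results identify the almost sure cluster points of the Gibbs measures, the Aizenman--Wehr metastate, and the limit law and almost sure cluster points of the Newman--Stein metastates. Given the length of the magnetization, its direction has exactly a von Mises--Fisher law. Only a law of large numbers for the length is therefore needed, and it follows by completing a square. One argument covers all $d\geq1$, non-scaled and volume-scaled fields, and the overlap distributions. Second moments suffice throughout, which removes a third-moment hypothesis in $d=2$.

\medbreak\noindent
\emph{Keywords:} spherical model; random fields; metastates; chaotic size dependence; overlaps\\
\emph{MSC2020:} Primary 60K35; Secondary 60F17, 82B44.
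\end{abstract}
\maketitle

\section{Introduction}

When a disordered spin system has several phases and no boundary condition favors one of them, the disorder $h$ makes the choice, and it may choose differently in different volumes. The finite-volume Gibbs measures $\mu_n^h$ then fail to converge. Their set of subsequential limits, written $\clust(\mu_n^h)$, tells us which states occur. Metastates tell us how often they occur.

\textit{Newman--Stein metastate.} The construction of \cite{NS} keeps the disorder fixed and samples the volume. It studies the empirical measures
\[
\overline\kappa_N^h:=\frac1N\sum_{n=1}^N\delta_{\mu_n^h}.
\]

\textit{Aizenman--Wehr metastate.} The construction of \cite{AW} samples the disorder. If $(h,\mu_n^h)$ converges in law to a pair $(h,\mu)$, the metastate $\kappa^h$ is the conditional law of $\mu$ given $h$.

For the random field Curie--Weiss model these questions were answered in \cite{APZ,Ku}, and a metastate carried by a continuum of states was found for a Gaussian Hopfield model in \cite{BEN}. Koskinen \cite{Ko} treated the mean-field spherical model with scalar spins. Koskinen and K\"ulske \cite{KK} treated vector spins, including fields scaled with the volume as in Chatterjee's work \cite{Ch} on the Ising model. Our aim is a simpler proof of the main results of \cite{KK}.

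\subsection{The spherical model in non-scaled and scaled random fields}
Let $d\geq 1$, $\beta>0$, and $h=(h(i))_{i\in\N}\in(\R^d)^\N$. Put $\lambda_n:=1$ for the \emph{non-scaled} model and $\lambda_n:=n^{-1/2}$ for the \emph{scaled} model, and let $\lambda:=\lim_n\lambda_n\in\{1,0\}$. The Hamiltonian is
\[
H_n^h(\phi):=-\frac1{2n}\Big\|\sum_{i=1}^n\phi(i)\Big\|^2-\lambda_n\sum_{i=1}^n\langle h(i),\phi(i)\rangle,\qquad \phi\in(\R^d)^n .
\]
The Gibbs measure $\mu_n^h$ has density proportional to $e^{-\beta H_n^h}$ with respect to the uniform measure on the sphere $\sum_{i\le n}\|\phi(i)\|^2=n$. Setting $\phi(i)=0$ for $i>n$, we regard it as a measure on $(\R^d)^\N$ with the product topology. Spaces $\M(\cdot)$ of probability measures carry the weak topology, metrized by the bounded Lipschitz distance $\dBL$.

\begin{assumptionA}
The fields $h(i)$ are i.i.d.\ and centered, with $s^2:=\E\|h(1)\|^2<\infty$ and invertible covariance matrix $\Sigma$. Moreover, $d/\beta+\lambda^2s^2<1$.
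\end{assumptionA}

This is the hypothesis of \cite{KK}; its last part defines the ferromagnetic regime. We write
\[
r^*:=\sqrt{1-d/\beta-\lambda^2s^2},\qquad S_n:=\sum_{i=1}^nh(i),\qquad z_n:=\lambda_nS_n .
\]

\subsection{Main results}
Let $G(1),G(2),\dots$ be independent standard Gaussian vectors in $\R^d$. For $\Omega\in\Sph$ and fixed $h$, the \emph{pure state} $\nu_\Omega^h$ is the law of
\[
\big(r^*\Omega+h(i)+\beta^{-1/2}G(i)\big)_{i\in\N}.
\]
For $z\in\R^d$, the von Mises--Fisher law $\gamma^z\in\M(\Sph)$ and the \emph{tilted mixture} $\overline\nu^h_z$ are
\[
\gamma^z(d\Omega)\propto e^{\beta r^*\langle z,\Omega\rangle}\,d\Omega,\qquad
\overline\nu_z^h:=\int\gamma^z(d\Omega)\,\nu_\Omega^h .
\]
Here $d\Omega$ is surface measure, or counting measure if $d=1$. Put $\hat z:=z/\|z\|$, and let $\hat 0$ be a fixed unit vector. Let $B$ be a Brownian motion with covariance $\Sigma$, independent of $h$. Finally, let
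\[
P:=\{z\in\R^d:\ \P(\|S_n-z\|<\eps\text{ infinitely often})=1\text{ for all }\eps>0\}
\]
be the set of recurrent values of the walk. By the Chung--Fuchs recurrence theorems \cite[Section 5.4]{Du}, under (A) the set $P$ is empty for $d\ge3$, and for $d\le2$ it is the closed group generated by the support of $h(1)$.

\begin{theorem}[Non-scaled fields]\label{thm:main}
Assume \textup{(A)} and $\lambda_n=1$.
\begin{enumerate}
\item Almost surely, $\clust(\mu_n^h)=\{\overline\nu_z^h:z\in P\}\cup\{\nu_\Omega^h:\Omega\in\Sph\}$.
\item The pair $(h,\mu_n^h)$ converges in law to $(h,\nu^h_{\hat B_1})$. With a normalizing constant $c_\Sigma$, the Aizenman--Wehr metastate is
\[
\kappa^h=c_\Sigma\int_{\Sph}d\Omega\,\langle\Omega,\Sigma^{-1}\Omega\rangle^{-d/2}\,\delta_{\nu_\Omega^h}.
\]
\item The pair $(h,\overline\kappa_N^h)$ converges in law to $\big(h,\int_0^1dt\,\delta_{\nu^h_{\hat B_t}}\big)$.
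\item Almost surely, $\clust(\overline\kappa_N^h)=\big\{\int\eta(d\Omega)\,\delta_{\nu_\Omega^h}:\eta\in\M(\Sph)\big\}$.
\end{enumerate}
\end{theorem}

For $d\ge2$ these are Theorems 4.3, 4.7, 4.10 and 4.11 of \cite{KK}, summarized in Table~1 there. In that paper, (iii) and (iv) require finite third moments when $d=2$. The next statement is \cite[Theorem 5.5]{KK}.

\begin{theorem}[Scaled fields]\label{thm:scaled}
Assume \textup{(A)} and $\lambda_n=n^{-1/2}$.
\begin{enumerate}
\item Almost surely, $\clust(\mu_n^h)=\overline{\{\overline\nu_z^0:z\in\R^d\}}$.
\item The pair $(h,\mu_n^h)$ converges in law to $(h,\overline\nu^0_{B_1})$, so that $\kappa^h$ is the law of $\overline\nu^0_{B_1}$.
\item The pair $(h,\overline\kappa_N^h)$ converges in law to $\big(h,\int_0^1dt\,\delta_{\overline\nu^0_{B_t/\sqrt t}}\big)$.
\end{enumerate}
\end{theorem}

\subsection{Overlap distributions and ultrametricity}
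Draw $\phi^1,\phi^2,\phi^3$ independently from $\mu_n^h$, and $\Omega^1,\Omega^2,\Omega^3$ independently from $\gamma^z$. For $1\le a<b\le3$, set
\[
R_n^{a,b}:=\frac1n\sum_{i=1}^n\langle\phi^a(i),\phi^b(i)\rangle,\qquad
q^{a,b}:=(r^*)^2\langle\Omega^a,\Omega^b\rangle+\lambda^2s^2 .
\]
Let $Q_n^h$ and $Q_z$ be the laws of the triples $(R_n^{a,b})_{a<b}$ and $(q^{a,b})_{a<b}$, and let $\rho_n^h$ and $\rho_z$ be the laws of $R_n^{1,2}$ and $q^{1,2}$. By rotation invariance, $\rho_z$ depends only on $\|z\|$. We call the model \emph{ultrametric} if, for every $\eps>0$,
\[
(\mu_n^h)^{\otimes3}\big(R_n^{1,3}\ge\min\{R_n^{1,2},R_n^{2,3}\}-\eps\big)\to1\quad\text{in probability.}
\]
The tolerance $\eps$ is needed because the three overlaps are exchangeable and almost surely distinct for $n\geq2$.

\begin{theorem}[Overlaps]\label{thm:overlap}
Assume \textup{(A)}. In both models, $\dBL(\rho_n^h,\rho_{z_n})\to0$ almost surely.
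\begin{enumerate}
\item For non-scaled fields, $\rho_n^h\to\delta_{1-d/\beta}$ in probability, and almost surely $\clust(\rho_n^h)=\{\rho_z:z\in P\}\cup\{\delta_{1-d/\beta}\}$.
\item For scaled fields, $\rho_n^h\to\rho_{B_1}$ in law, and almost surely $\clust(\rho_n^h)=\overline{\{\rho_z:z\in\R^d\}}$. The limit $\rho_{B_1}$ is not deterministic. Its support is $\{\pm(r^*)^2\}$ if $d=1$. If $d\ge2$, it is absolutely continuous with support $[-(r^*)^2,(r^*)^2]$.
\item The scaled model is ultrametric if and only if $d=1$.
\end{enumerate}
\end{theorem}

This contains Theorems 1.1--1.3, 5.2 and 5.4 of \cite{KK}.

\subsection{The method and its relation to earlier work}
The energy that selects the direction of the magnetization is of order $\|S_n\|$. Along subsequences this can diverge arbitrarily slowly, so estimates on the exponential scale $n$ do not detect it. In \cite{KK} there are separate analyses for convergent field sums (Lemma 3.6), divergent sums (Lemmas 3.8--3.10), and scaled fields (Lemma 5.3). The last two use second-order Laplace asymptotics, in the divergent case around maximizers that move with $n$.

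We condition on the length $r$ of the magnetization. All radial factors then cancel, and the direction has exactly the law $\gamma^{(r/r^*)z_n}$. Since $z\mapsto\gamma^z$ extends continuously to a sphere at infinity, it suffices to know that $r\to r^*$, with no rate. This gives the single approximation
\begin{equation}\label{eq:approx}
\dBL\big(\mu_n^h,\overline\nu^{\lambda h}_{z_n}\big)\to0,\qquad \dBL\big(Q_n^h,Q_{z_n}\big)\to0,
\end{equation}
whether or not $z_n$ stays bounded. The limits and cluster sets above are then continuous images of those of the walk. Table~\ref{tab:comparison} compares the steps.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Step & In \cite{KK} & Here\\
\midrule
Length of the magnetization & maximization lemmas from \cite{Ko} & completing a square\\
Direction of the magnetization & three regimes, Laplace expansions & exact conditional law\\
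Local spins & uniform coupling estimates & Slutsky's lemma\\
Time spent near the origin & multivariate Berry--Esseen bound & Jensen's inequality\\
Empirical measures & equal-area partitions of the sphere & continuous mapping\\
\bottomrule
\end{tabular}\medskip
\caption{The main steps of the two proofs.}\label{tab:comparison}
\end{table}

Several ingredients are borrowed. Splitting a configuration into a constant part, a part along the centered field, and a remainder comes from \cite{Ko,KK}. Representing the remainder by Gaussians is classical \cite{DF}. Using the constraint to eliminate the constant mode belongs to the condensation picture of the spherical model \cite{BK,Lu}. The angular factor already appears in the proof of \cite[Lemma 3.6]{KK}, where it is used for convergent sums. For the walk, we keep from \cite{KK} the combination of Fatou's lemma with the Hewitt--Savage law (see also \cite{Ke}), the dyadic subsequence, and the use of the support of Wiener measure. No result of \cite{Ko,KK} is assumed.

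\medskip
\noindent{\bf Reading guide.}
Section~\ref{sec:states} gives the exact finite-volume law, and Section~\ref{sec:asymptotics} proves \eqref{eq:approx}. In both, the field is deterministic. Section~\ref{sec:random} treats the walk and proves Theorems~\ref{thm:main} and~\ref{thm:scaled}. Section~\ref{sec:overlaps} proves Theorem~\ref{thm:overlap}.

\section{Finite-volume Gibbs states}\label{sec:states}

In this section and the next, $h$ is a fixed sequence with
\begin{equation}\label{eq:lln}
\frac{S_n}n\to0,\qquad \frac1n\sum_{i=1}^n\|h(i)\|^2\to s^2>0,
\end{equation}
and $r^*>0$. Under (A), almost every $h$ satisfies \eqref{eq:lln} by the strong law of large numbers.

\subsection{Coordinates and the conditional law of the direction}
Give $(\R^d)^n$ the inner product $(\phi,\phi')_n:=\frac1n\sum_{i\le n}\langle\phi(i),\phi'(i)\rangle$, with norm $\|\cdot\|_n$. The constraint becomes $\|\phi\|_n=1$, and $\R^d$ embeds isometrically as the constant configurations. Put
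\[
s_n:=\|h-S_n/n\|_n,\qquad u_n:=(h-S_n/n)/s_n .
\]
By \eqref{eq:lln}, $s_n\to s$. Hence, for large $n$, $u_n$ is a well-defined unit vector orthogonal to the constants. Let $W$ be the orthogonal complement of the constants and $u_n$; its dimension is $D:=nd-d-1$. Almost every configuration on the sphere can be written uniquely as
\begin{equation}\label{eq:decomp}
\phi=x+y\,u_n+\sqrt v\,U,\qquad v:=1-\|x\|^2-y^2,
\end{equation}
with $(x,y)$ in the open unit ball of $\R^d\times\R$ and $U$ a unit vector in $W$. The vector $x=\frac1n\sum_{i\le n}\phi(i)$ is the magnetization. We write $x=r\Omega$ with $r=\|x\|$.

\begin{lemma}\label{lem:exact}
Under $\mu_n^h$, the vector $U$ is uniform on the unit sphere of $W$ and independent of $(x,y)$. The density of $(x,y)$ is proportional to
\begin{equation}\label{eq:density}
v^{D/2-1}\exp\Big(\frac{\beta n}2\|x\|^2+\beta n\lambda_ns_ny+\beta\langle z_n,x\rangle\Big).
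\end{equation}
The conditional law of $\Omega$ given $(r,y)$ is $\gamma^{(r/r^*)z_n}$.
\end{lemma}

\begin{proof}
Under the uniform measure on the sphere, $U$ is uniform and independent of $(x,y)$ by invariance under the orthogonal group of $W$. The density of $(x,y)$ is then proportional to $v^{(D-1)/2}\cdot v^{-1/2}$: the first factor comes from the area of the fiber, a sphere of radius $\sqrt v$ in $W$, and the second is $(1+\|\nabla\sqrt v\|^2)^{1/2}$. Since $h=S_n/n+s_nu_n$ on the first $n$ sites,
\[
-H_n^h(\phi)=\tfrac n2\|x\|^2+n\lambda_ns_ny+\langle z_n,x\rangle .
\]
This does not involve $U$, which proves the first two claims. In polar coordinates, the only factor of \eqref{eq:density} that depends on $\Omega$ is $e^{\beta r\langle z_n,\Omega\rangle}$. This proves the third.
\end{proof}

\subsection{Convergence of states and tilts at infinity}
The following bound is the only concentration estimate we need.

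\begin{lemma}\label{lem:bound}
Let $\ell$ be a finite measure on a space $X$, and let $t,\eps>0$. Let $I,\theta$ be measurable functions with $I\ge0$, $|\theta|\le\eps$ and $\ell(I<\eps)>0$. The probability measure $p\propto e^{-t(I+\theta)}\ell$ satisfies
\[
p(I\ge4\eps)\le\frac{\ell(X)}{\ell(I<\eps)}\,e^{-t\eps}.
\]
\end{lemma}

\begin{proof}
The weight is at most $e^{-3t\eps}$ on $\{I\ge4\eps\}$ and at least $e^{-2t\eps}$ on $\{I<\eps\}$.
\end{proof}

Add to $\R^d$ one point $\infty\Omega$ for each direction $\Omega$:
\[
K:=\R^d\cup\Sinf,\qquad \Sinf:=\{\infty\Omega:\Omega\in\Sph\}.
\]
We make $K$ a compact metric space by identifying it with the closed unit ball through $z\mapsto z/(1+\|z\|)$ and $\infty\Omega\mapsto\Omega$. A sequence in $\R^d$ thus tends to $\infty\Omega$ exactly when its norms tend to infinity and its directions tend to $\Omega$. Set $\gamma^{\infty\Omega}:=\delta_\Omega$. This defines $\overline\nu_z^h$, $Q_z$ and $\rho_z$ for all $z\in K$, and
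\begin{equation}\label{eq:boundary}
\overline\nu^h_{\infty\Omega}=\nu^h_\Omega,\qquad \rho_{\infty\Omega}=\delta_{1-d/\beta}.
\end{equation}

\begin{lemma}\label{lem:cont}
The maps $z\mapsto\gamma^z$ and $z\mapsto Q_z$ are continuous on $K$, and $(h,z)\mapsto\overline\nu_z^h$ is continuous on $(\R^d)^\N\times K$.
\end{lemma}

\begin{proof}
The restrictions of $z\mapsto\gamma^z$ to $\R^d$ and to $\Sinf$ are clearly continuous. For $z\in\R^d\setminus\{0\}$, apply Lemma~\ref{lem:bound} to $\ell=d\Omega$ with $I(\Omega)=1-\langle\hat z,\Omega\rangle=\frac12\|\Omega-\hat z\|^2$, $\theta=0$ and $t=\beta r^*\|z\|$. It gives
\[
\gamma^z\big(\|\Omega-\hat z\|^2\ge8\eps\big)\le C_\eps\, e^{-\eps\beta r^*\|z\|},
\]
where $C_\eps$ does not depend on $z$, by rotation invariance. Thus $\gamma^z\to\delta_{\Omega_0}$ as $z\to\infty\Omega_0$, and $z\mapsto\gamma^z$ is continuous on $K$. The measures $Q_z$ and $\overline\nu_z^h$ are the images of $(\gamma^z)^{\otimes3}$ and $\delta_h\otimes\gamma^z\otimes\operatorname{Law}(G)$ under fixed continuous maps.
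\end{proof}

\section{Asymptotic analysis for deterministic fields}\label{sec:asymptotics}

\subsection{The length of the magnetization}

\begin{lemma}\label{lem:lln}
Assume \eqref{eq:lln} and $r^*>0$. Under $\mu_n^h$, we have $(r,y,v)\to(r^*,\lambda s,d/\beta)$ in probability.
\end{lemma}

\begin{proof}
Put $t_n:=n-1-3/d$, so that $D/2-1=t_nd/2$ and $t_n/n\to1$. Since $z_n/n\to0$ and $\lambda_ns_n\to\lambda s$, the expression \eqref{eq:density} equals
\[
\exp\Big(t_n\Big[\frac\beta2\|x\|^2+\beta\lambda sy+\frac d2\ln v-\theta_n(x,y)\Big]\Big),\qquad\text{with }\sup|\theta_n|\to0 .
\]
Substitute $\|x\|^2=1-y^2-v$ and complete the square in $y$. The density becomes proportional to $e^{-t_n(I+\theta_n)}$, where
\[
I:=\frac\beta2(y-\lambda s)^2+\frac d2\Big(\frac{\beta v}d-1-\ln\frac{\beta v}d\Big).
\]
The two summands are nonnegative convex functions of $y$ and of $v$, which vanish only at $y=\lambda s$ and at $v=d/\beta$. Both vanish at the points $(x,y)=(r^*\Omega,\lambda s)$ of the open ball. Hence $\{I<\eps\}$ is open and nonempty for every $\eps>0$. Lemma~\ref{lem:bound}, applied to Lebesgue measure on the ball, shows that $I\to0$ in probability. Therefore $y\to\lambda s$, $v\to d/\beta$, and $r^2=1-y^2-v\to(r^*)^2$.
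\end{proof}

\subsection{Approximation by tilted mixtures}

\begin{theorem}\label{thm:approx}
Assume \eqref{eq:lln} and $r^*>0$. Then \eqref{eq:approx} holds.
\end{theorem}

\begin{proof}
By compactness of $K$ and Lemma~\ref{lem:cont}, it is enough to consider a subsequence along which $z_n\to z\in K$, and to show that $\mu_n^h\to\overline\nu_z^{\lambda h}$ and $Q_n^h\to Q_z$ along it.

\textit{Direction.} By Lemma~\ref{lem:lln}, $r/r^*\to1$ in probability. Hence $(r/r^*)z_n\to z$ in probability in $K$, whether $z$ is finite or infinite. By Lemmas~\ref{lem:exact} and~\ref{lem:cont} and bounded convergence, the law of $\Omega$ tends to $\gamma^z$.

\textit{Local spins.} Take $G$ independent of $(x,y)$. The orthogonal projection of $(G(i))_{i\le n}$ on $W$ is
\[
\Pi G=G-\frac1n\sum_{i=1}^nG(i)-(G,u_n)_n\,u_n .
\]
It is an isotropic Gaussian vector in $W$, so we may realize $U$ as $\Pi G/\|\Pi G\|_n$. The variable $(G,u_n)_n$ and the coordinates of $\frac1n\sum_{i\le n}G(i)$ are centered with variance $1/n$. Also $u_n(i)\to h(i)/s$ for fixed $i$, and $n\|\Pi G\|_n^2$ is chi-squared with $D\sim nd$ degrees of freedom. Thus $U(i)\to G(i)/\sqrt d$ in probability. Inserting this and Lemma~\ref{lem:lln} in \eqref{eq:decomp}, we obtain for each $i$
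\[
\phi(i)-\big(r^*\Omega+\lambda h(i)+\beta^{-1/2}G(i)\big)\to0\quad\text{in probability.}
\]
Since $\Omega$ is independent of $G$, Slutsky's lemma shows that the finite-dimensional marginals of $\mu_n^h$ converge to those of $\overline\nu_z^{\lambda h}$. On $(\R^d)^\N$ this is weak convergence.

\textit{Overlaps.} For independent replicas, orthogonality in \eqref{eq:decomp} gives
\[
R_n^{a,b}=r^ar^b\langle\Omega^a,\Omega^b\rangle+y^ay^b+\sqrt{v^av^b}\,(U^a,U^b)_n .
\]
The inner product $(U^a,U^b)_n$ has second moment $1/D$, and the law of $(\Omega^1,\Omega^2,\Omega^3)$ tends to $(\gamma^z)^{\otimes3}$. Lemma~\ref{lem:lln} now gives $Q_n^h\to Q_z$.
\end{proof}

\section{Random fields and metastates}\label{sec:random}

From now on we assume (A). It remains to study $z_n\in K$ and the empirical measures
\[
L_N:=\frac1N\sum_{n=1}^N\delta_{z_n}\in\M(K).
\]
We use three textbook facts about random walks and weak convergence (see \cite{Ka}), and the elementary support property of Brownian motion.
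\begin{itemize}
\item \textit{Donsker's theorem.} The piecewise linear paths $w_N$ with $w_N(n/N)=S_n/\sqrt N$ converge in law to $B$ in $C([0,1],\R^d)$.
\item \textit{Extended continuous mapping theorem.} Let $f_N,f$ be measurable maps between metric spaces, with $f_N(\xi_N)\to f(\xi)$ whenever $\xi_N\to\xi\in C$. If $X_N\to X$ in law and $X\in C$ almost surely, then $f_N(X_N)\to f(X)$ in law.
\item \textit{Hewitt--Savage law.} A real measurable function of an i.i.d.\ sequence that is invariant under finite permutations is almost surely constant.
\item \textit{Support of Wiener measure.} Since $\Sigma$ is invertible, $\P(\sup_{t\le1}\|B_t-w(t)\|<\eps)>0$ for every $\eps>0$ and every continuous path $w$ with $w(0)=0$.
\end{itemize}

\subsection{Limits in law}
For a path $w$ and $0<t\le1$, define $Z_t(w)\in K$ and $L(w)\in\M(K)$ by
\[
Z_t(w):=\begin{cases}\infty\,\widehat{w(t)}&\text{for non-scaled fields,}\\ w(t)/\sqrt t&\text{for scaled fields,}\end{cases}
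\qquad\quad L(w):=\int_0^1dt\,\delta_{Z_t(w)} .
\]

\begin{lemma}\label{lem:law}
The triple $(h,z_N,L_N)$ converges in law to $(h,Z_1(B),L(B))$.
\end{lemma}

\begin{proof}
Replacing $h(1),\dots,h(k)$ by zero makes $w_N$ independent of these fields and changes it by at most $N^{-1/2}\sum_{i\le k}\|h(i)\|$. As $k$ is arbitrary, Donsker's theorem gives $(h,w_N)\to(h,B)$ in law, with $B$ independent of $h$. The formulas
\[
z_n=\lambda_n\sqrt N\,w_N(n/N),\qquad L_N=\int_0^1dt\,\delta_{z_{\lceil Nt\rceil}}
\]
express $(z_N,L_N)$ as a function of $w_N$. Evaluate them on any deterministic paths $w_N$ that converge uniformly to a path $w$. Then $z_{\lceil Nt\rceil}\to Z_t(w)$ in $K$ at every $t>0$ with $w(t)\neq0$. If $w(t)\neq0$ for $t=1$ and for almost every $t$, dominated convergence gives $(z_N,L_N)\to(Z_1(w),L(w))$. Almost every Brownian path has this property, by Fubini's theorem. The extended continuous mapping theorem finishes the proof.
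\end{proof}

\subsection{Chaotic size dependence}

\begin{lemma}\label{lem:zeroone}
Let $(X_n)$ be either $(z_n)$ or $(L_n)$. Almost surely, $\clust(X_n)$ equals a deterministic closed set, and this set contains the support of the limit law of $X_n$.
\end{lemma}

\begin{proof}
The cluster set is the zero set of the $1$-Lipschitz function $\Delta(\xi):=\liminf_n\dist(X_n,\xi)$. A finite permutation of the fields changes only finitely many $z_n$, and so changes $L_n$ by $O(1/n)$ in $\dBL$. It therefore leaves $\Delta$ unchanged. The Hewitt--Savage law, applied on a countable dense set of $\xi$, shows that $\Delta$ almost surely equals a deterministic function. If $\xi$ lies in the support of the limit law, Fatou's lemma and the portmanteau theorem give
\[
\P(\Delta(\xi)\le\eps)\ge\limsup_n\P(\dist(X_n,\xi)<\eps)>0\qquad\text{for all }\eps>0 .
\]
Hence $\Delta(\xi)=0$.
\end{proof}

The law of $Z_1(B)$ has support $\Sinf$ for non-scaled fields and support $K$ for scaled fields. In the non-scaled case, the finite points of the deterministic cluster set are, by definition, the recurrent values. So, almost surely,
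\begin{equation}\label{eq:clust}
\clust(z_n)=\begin{cases}P\cup\Sinf&\text{for non-scaled fields,}\\ K&\text{for scaled fields.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:empirical}
For non-scaled fields, $\clust(L_N)=\M(\Sinf)$ almost surely.
\end{lemma}

\begin{proof}
\textit{Every cluster point is carried by $\Sinf$.} The function $f(z):=\sqrt{1+\|z\|^2}$ on $\R^d$ is Lipschitz and strictly convex. Since $h(1)$ is centered and not constant, $g(z):=\E f(z+h(1))-f(z)$ is continuous and, by Jensen's inequality, strictly positive. Put $A_N:=\frac1N\sum_{n=1}^Ng(S_n)$. Telescoping gives
\[
N\,\E A_N=\E f(S_{N+1})-\E f(S_1)\le\sqrt{1+(N+1)s^2}.
\]
Hence $\sum_k\E A_{2^k}<\infty$. As $A_N\le2A_{2^k}$ for $2^{k-1}\le N\le2^k$, we get $A_N\to0$ almost surely. On each open ball of $\R^d$ the function $g$ has a positive lower bound, so the $L_N$-mass of the ball tends to zero. By the portmanteau theorem, no cluster point charges $\R^d$.

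\textit{Every measure on $\Sinf$ is a cluster point.} By Lemmas~\ref{lem:law} and~\ref{lem:zeroone} and density, it suffices to show that each finitely supported probability measure $\eta=\sum_{j=1}^m p_j\delta_{\infty\Omega_j}$ lies in the support of the law of $L(B)$. Put $\tau_0:=0$ and $\tau_j:=p_1+\dots+p_j$, and consider the path that goes out and back along each ray in turn:
\[
w(t):=(t-\tau_{j-1})(\tau_j-t)\,\Omega_j,\qquad \tau_{j-1}\le t\le\tau_j .
\]
Then $L(w)=\eta$. Since $w$ has finitely many zeros, the map $L$ is continuous at $w$ by dominated convergence. Every uniform neighborhood of $w$ has positive Wiener measure, and the claim follows.
\end{proof}

\subsection{Aizenman--Wehr and Newman--Stein metastates}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:scaled}]
For $z\in K$ and $\eta\in\M(K)$, put
\[
F(h,z):=\overline\nu_z^{\lambda h},\qquad \mathcal F(h,\eta):=\int_K\eta(dz)\,\delta_{F(h,z)} .
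\]
The map $F$ is continuous by Lemma~\ref{lem:cont}. So is $\mathcal F$, because $\mathcal F(h,\eta)$ is the image of $\delta_h\otimes\eta$ under $F$. By Theorem~\ref{thm:approx}, almost surely $\dBL(\mu_n^h,F(h,z_n))\to0$, and hence
\[
\dBL\big(\overline\kappa_N^h,\mathcal F(h,L_N)\big)\le\frac1N\sum_{n=1}^N\dBL\big(\mu_n^h,F(h,z_n)\big)\to0 .
\]

A continuous map on a compact metric space sends the cluster set of a sequence onto the cluster set of the image sequence. Applied to $F(h,\cdot)$, with \eqref{eq:boundary} and \eqref{eq:clust}, this gives part (i) of both theorems. Applied to $\mathcal F(h,\cdot)$, with Lemma~\ref{lem:empirical}, it gives Theorem~\ref{thm:main}(iv).

By Lemma~\ref{lem:law}, the triple $(h,\mu_N^h,\overline\kappa_N^h)$ converges in law to $\big(h,F(h,Z_1(B)),\mathcal F(h,L(B))\big)$. These are the limits in parts (ii) and (iii) of both theorems. As $B$ is independent of $h$, the metastate $\kappa^h$ is the image of the law of $Z_1(B)$ under $F(h,\cdot)$. Finally, in polar coordinates, $\hat B_1$ has density proportional to
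\[
\int_0^\infty dt\;t^{d-1}e^{-t^2\langle\Omega,\Sigma^{-1}\Omega\rangle/2}\ \propto\ \langle\Omega,\Sigma^{-1}\Omega\rangle^{-d/2}.\qedhere
\]
\end{proof}

\section{Overlaps and ultrametricity}\label{sec:overlaps}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
The approximation of $\rho_n^h$ is a marginal of \eqref{eq:approx}. Since $z\mapsto\rho_z$ is continuous on $K$, the cluster sets and limits in law follow as above from \eqref{eq:boundary}, \eqref{eq:clust} and Lemma~\ref{lem:law}. For non-scaled fields the limit is deterministic, so it holds in probability.

Now let the fields be scaled. The mean of $\rho_z$ is $(r^*)^2\|\int\gamma^z(d\Omega)\,\Omega\|^2$. It is continuous on $K$, vanishes at $z=0$, and equals $(r^*)^2$ on $\Sinf$. As $B_1$ has full support, $\rho_{B_1}$ is not deterministic. For finite $z$, the measure $\gamma^z$ is equivalent to the uniform measure, so $\rho_z$ is equivalent to $\rho_0$. The latter is the law of $(r^*)^2$ times one coordinate of a uniform point on $\Sph$. This completes (ii).

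For (iii), put $V(q):=(\min\{q^{1,2},q^{2,3}\}-q^{1,3})_+$. The overlaps are bounded, so ultrametricity is equivalent to $\int V\,dQ_n^h\to0$ in probability. By \eqref{eq:approx} and Lemmas~\ref{lem:cont} and~\ref{lem:law}, this integral converges in law to $\int V\,dQ_{B_1}$. For $d=1$ the limit is zero, because $\Omega^1\Omega^2=\Omega^2\Omega^3=1$ forces $\Omega^1\Omega^3=1$. For $d\ge2$, $V$ is positive when $(\Omega^1,\Omega^2,\Omega^3)$ is near $(e_1,(e_1+e_2)/\sqrt2,e_2)$, where $e_1,e_2$ are orthonormal. Since $\gamma^{B_1}$ has full support, the limit is then strictly positive.
\end{proof}

\end{document}
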